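\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{observation}{Observation}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}
\def\Id{\mathrm{Id}}\def\eps{\varepsilon}
\newcommand{\nz}[1]{\|#1\|_{\Z}}

\title{Liouville resonances and KAM-rigidity of parabolic abelian actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study affine $\Z^2$-actions on the torus generated by a step-2 parabolic map $a$ and a translation $b$, and prove the following.
\begin{itemize}
\item[$(i)$] If the shear of $a$ has rank at least two then, for almost every $a$ and every $b$, the action is KAM-rigid if and only if its resonances are Diophantine. With Liouville resonances it is a limit of non-ergodic volume preserving actions with the same averages, although the linearized problem has a tame solution.
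\item[$(ii)$] On $\T^2$, if $a$ is a Diophantine skew shift, the action is KAM-rigid for every $b$ of infinite order.
\end{itemize}
This answers a question of Damjanovi\'c, Fayad and Saprykina.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction, statements and overview of the proofs}

\subsection{Background and context}
A smooth group action is locally rigid if all nearby smooth actions are smoothly conjugate to it. An affine abelian action with a translation factor does not have this property, because the translation vectors can be moved. One therefore fixes their averages. We take the resulting notion from \cite{DFS}. We write $\lambda$ for the Haar measure and $\|\cdot\|_r$ for the $C^r$ norm.

\begin{definition}
An affine $\Z^2$-action $\langle a,b\rangle$ on $\T^d$ is \emph{KAM-rigid} if there are $\sigma,r_0,\eps>0$ with the following property. For $r\ge r_0$, every smooth $\lambda$-preserving action $\langle a+f,b+g\rangle$ with
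\begin{equation}\label{pert}
\|f\|_r,\ \|g\|_r\le\eps,\qquad \int f\,d\lambda=\int g\,d\lambda=0
\end{equation}
is conjugate to $\langle a,b\rangle$ by a smooth $\lambda$-preserving diffeomorphism $H$ with $\|H-\Id\|_{r-\sigma}\le C_r\eps$.
\end{definition}

KAM proofs of rigidity have been given for commuting rotations \cite{Mo}, for higher rank toral automorphisms \cite{DK}, and for several classes of parabolic actions \cite{DT,Wa,DFS}. They rest on two linear facts. The first is that cocycles are coboundaries, up to constants, with tame estimates. The second is that approximate cocycles are close to coboundaries. Weil's theorem on homomorphisms into Lie groups \cite{We} needs only the analogue of the first fact. Fisher's version for diffeomorphism groups \cite{Fi} assumes both, in the form of a tame splitting.

Damjanovi\'c, Fayad and Saprykina \cite{DFS} prove KAM-rigidity for parabolic affine actions with a step-2 generator under two Diophantine conditions. One concerns the translation factor. The other concerns the \emph{resonances}, which are the Fourier modes fixed by some non-trivial elements of the linear part but not by all of them. Only the second linear fact needs the latter condition. They leave open whether it is necessary, and single out the following case.

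\begin{question}[{\cite[Question 2]{DFS}}]
Let $a(x,y)=(x+\alpha,y+x)$ and $b(x,y)=(x,y+\beta)$, with $\alpha$ Diophantine and $\beta$ Liouville. Is $\langle a,b\rangle$ KAM-rigid?
\end{question}

We show that the answer is yes, and that it becomes no when one more circle rotation is added to $a$. Thus the condition on resonances in the theorem of \cite{DFS} cannot be weakened, and the example on $\T^2$ is an exception.

\subsection{Main results and representative examples}
Let $A\in\mathrm{SL}(d,\Z)$ be \emph{step-2}, that is, the \emph{shear} $L=A-\Id$ is non-zero and $L^2=0$. We consider
$$
a(z)=Az+\alpha,\qquad b(z)=z+\beta,\qquad L\beta=0 .
$$
The resonances of this action are the $m\in\Z^d$ with $L^Tm\ne0$. Write $\nz t$ for the distance from $t$ to $\Z$. The resonances are \emph{Diophantine} if, for some $c,\tau>0$,
\begin{equation}\label{D}
\nz{m\cdot\beta}\ge c|m|^{-\tau}\quad\text{whenever }L^Tm\neq0. \tag{D}
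\end{equation}
For this class, the main rigidity theorem of \cite{DFS} states that $\langle a,b\rangle$ is KAM-rigid if $\alpha$ is a Diophantine vector and \eqref{D} holds. Our main result is the converse.

\begin{Main}\label{A}
Let $A$ be step-2 with $\operatorname{rank}L\ge2$. For almost every $\alpha$ and for every $\beta\in\ker L$, the action $\langle a,b\rangle$ is KAM-rigid if and only if \eqref{D} holds.
\end{Main}

In dimension two the situation is the opposite.

\begin{Main}\label{B}
Let $a(x,y)=(x+\alpha,y+x)$ and $b(x,y)=(x,y+\beta)$, with $\alpha$ Diophantine and $\beta$ irrational. Then $\langle a,b\rangle$ is KAM-rigid. The constants do not depend on $\beta$, and the smallness of $g$ in \eqref{pert} is not needed.
\end{Main}

Rigidity fails for rational $\beta$ and for non-Diophantine $\alpha$ \cite{DFS}, so Theorem \ref{B} completes the description of this family. To state the non-rigidity result precisely, let
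$$
\Lambda_\beta=\{m\in\Z^d: L^Tm=0,\ m\cdot\beta\in\Z\}.
$$

\begin{Main}\label{C}
Let $A$ be step-2. There is a full measure set of $\alpha$ with the following property. Suppose that $\beta\in\ker L$ does not satisfy \eqref{D} and that $\operatorname{rank}\Lambda_\beta\ge2$. Then for all $r$ and $\eps>0$ there is a smooth $\lambda$-preserving action $\langle a+f,b+g\rangle$ that satisfies \eqref{pert} and has a closed invariant set of measure strictly between $0$ and $1$.
\end{Main}

For almost every $\alpha$ the map $a$ is minimal and ergodic \cite{Ha}. The perturbations in Theorem \ref{C} are therefore neither topologically nor measurably conjugate to $\langle a,b\rangle$. Since $\Lambda_\beta\supset L^T\Z^d$, Theorem \ref{A} follows from Theorem \ref{C} and \cite{DFS}.

\begin{example}
On $\T^3$ let $a(x,w,y)=(x+\alpha_1,w+\alpha_2,y+x)$ and $b(x,w,y)=(x,w,y+\beta)$. Here $\Lambda_\beta$ has rank two. For almost every $(\alpha_1,\alpha_2)$ the action is KAM-rigid exactly when $\beta$ is Diophantine. If $\beta$ is Liouville, it is a non-rigid product of the KAM-rigid action of Theorem \ref{B} and a Diophantine rotation.
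\end{example}

\begin{example}
On $\T^n\times\T^n$, $n\ge2$, let $a(x,y)=(x+\alpha,y+x)$ and $b(x,y)=(x,y+\beta)$. For almost every $\alpha$ the action is KAM-rigid exactly when $\beta$ is a Diophantine vector.
\end{example}

\begin{observation}[The linearized problem does not see the arithmetic]\label{obs}
Let $\alpha$ be Diophantine, and assume only that $m\cdot\beta\notin\Z$ for all resonances. Then every smooth cocycle $(f,g)$ with values in vector fields is a constant plus the coboundary of some $h$. Moreover $\|h\|_r\le C_r\|f\|_{r+\sigma}$, with constants independent of $\beta$.

Indeed, consider a scalar cocycle with zero averages. On the span of an infinite dual orbit, $b$ acts as the scalar $e^{2\pi i m\cdot\beta}\neq1$. The cocycle relation shows that the corresponding part of $f$ is a coboundary over $a$, so its obstruction vanishes. Since $a$ is step-2 and $\alpha$ is Diophantine, $f=h\circ a-h$ with a tame $h$ \cite{KR,DFS}. Then $g-(h\circ b-h)$ is $a$-invariant, hence zero. For vector fields, apply this first in $\R^d/\ker L$ and then in $\ker L$.

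So Theorem \ref{C} gives actions of $\Z^2$ that are infinitesimally rigid modulo constants, with tame estimates, and are not KAM-rigid. We know of no earlier example of this kind.
\end{observation}

\subsection{Overview of the proofs}
Consider Example 1 after passing to a factor on which $b$ translates $y$ by an extremely small number $\eta$. If $\eta$ were zero, every perturbation $F$ of $a$ would commute with $b$. To restore the average $\eta$, it suffices that $F$ preserve a divergence free vector field $Y$ of mean $\partial_y$. We then take $G=\exp(\eta Y)$. The field $Y$ may be very large, since $\eta$ is so small.

Our field $Y$ is supported in the orbit of a thin periodic tube that winds around the $y$-circle. Along this tube $F$ has to stop the Diophantine drift of $(x,w)$. By Arnold's theorem, a small perturbation that is independent of $y$ cannot do this. A perturbation that depends on $y$ can. Its sums along a periodic orbit of period $Q$ are Gauss sums, of size $\sqrt Q$. Hence a trigonometric polynomial of fixed degree, and of size less than $Q^{-1/2}$, can produce a prescribed vector field in the return map. We prescribe a field with an elliptic closed orbit.

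This requires $Q\nz{Q\alpha_1}$ to be smaller than a negative power of $Q$, which is false for almost every $\alpha_1$ and large $Q$. It is true for a multiple $M\alpha_1$, with $M$ a tiny power of $Q$, and we are free to pass to such multiples. The power gained is also tiny, so the estimate of the return map may lose only logarithms. We obtain it by a dyadic argument, as in the sewing lemma \cite{Gu}, on a randomly shifted grid. The use of periodic approximations goes back to Anosov and Katok \cite{AK}. The idea that small obstructions govern the dynamics at a deep scale is borrowed from Krikorian's work on $\mathrm{SU}(2)$-cocycles \cite{Kr}.

On $\T^2$ a periodic tube would block the drift of $x$ altogether. The proof of Theorem \ref{B} has three steps. An argument with the action spectrum \cite{Sc} shows that $F$ has no periodic points. Aubry--Mather theory then shows that $F$ has no conjugate points, and so preserves a measurable line field. Finally Hopf's integration of the Riccati equation \cite{Ho} shows that the obstructions are of higher order, which replaces the condition \eqref{D} in the KAM scheme. For twist maps and flows without conjugate points see \cite{CS,BM,AABZ}. For the topological dynamics of Dehn twist classes see \cite{ATG,CK}.

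\subsection{Comments on extensions}
The proof of Theorem \ref{C} applies without change to $\Z^k$-actions generated by $a$ and translations $\beta_2,\dots,\beta_k$. One assumes that $\max_i\nz{m\cdot\beta_i}$ violates \eqref{D} and that $\bigcap_i\Lambda_{\beta_i}$ has rank at least two, and uses the same field $Y$ for all the translations.

We do not obtain a characterization of all KAM-rigid parabolic actions. We do not treat actions that contain no non-trivial translation, nor the case $\operatorname{rank}\Lambda_\beta=1$ with $d\ge3$. We also do not know whether Theorem \ref{A} holds for every Diophantine $\alpha$.

\subsection{Plan of the paper}
In \S\ref{s2} we state the main construction, Proposition \ref{main}, and deduce Theorem \ref{C} from it. In \S\ref{s3} we estimate the sums along a periodic orbit and the return map. In \S\ref{s4} we prove Proposition \ref{main}. Section \ref{s5} contains the proof of Theorem \ref{B} and is independent of the others. Throughout, $e(t)=e^{2\pi it}$.

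\section{Proof of Theorem \ref{C}: reduction to a model}\label{s2}

\subsection{The model and the main construction}
On $\R^4$ consider the affine map
$$
\hat a(x,w,y,v)=(x+\alpha_1,\ w+\alpha_2,\ y+x,\ v+w),
$$
with linear part $\hat A$. A function on $\R^4$ is called \emph{periodic} if it depends only on $(x,w,y)\in\T^3$. A map $\Id+f$ is \emph{admissible} if $f$ is smooth and periodic and the induced map of $\T^3$ is a volume preserving diffeomorphism. A smooth vector field is admissible if it is periodic and induces a divergence free field on $\T^3$. The mean displacement $\int f$ is additive under composition of admissible maps. The coordinate $v$ serves only to lift the construction to $\T^d$.

\begin{proposition}\label{main}
For all $r\in\mathbb N$ and $0<\theta<1/10$ there is $C>0$ with the following property. Let $Q\ge C$ be a prime, and let $P_1,P_2$ be integers such that $Q\nmid P_1$ and
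\begin{equation}\label{approx}
|\alpha_1-P_1/Q|\le Q^{-2-3\theta},\qquad |\alpha_2-P_2/Q|\le Q^{-1-2\theta}.
\end{equation}
Then there are an admissible map $\Id+f$ and an admissible field $Y$ such that
\begin{itemize}
\item[(i)] $\int f=0$ and $\|f\|_r\le CQ^{-1/2}$;
\item[(ii)] $Y$ is invariant under $\hat F=\hat a\circ(\Id+f)$, and $\|Y\|_{r+1}\le Q^C$;
\item[(iii)] $\int Y=(0,0,1,*)$, and the support of $Y$ is a proper subset of $\T^3$.
\end{itemize}
\end{proposition}

\subsection{Rational approximation of multiples}
\begin{lemma}\label{arith}
Almost every $\alpha\in\T^d$ has the following property. For each integer $D\ge(d+6)(d+2)$ and all but finitely many resonances $m$, there are primes
$$
M\in[|m|^{d+5},2|m|^{d+5}],\qquad Q\in[|m|^D,2|m|^D]
$$
and an integer $P$ with $Q\nmid P$ and $|M(L^Tm)\cdot\alpha-P/Q|\le Q^{-2-3/D}$.
\end{lemma}

\begin{proof}
Fix $D$ and $m$. The number $t=(L^Tm)\cdot\alpha$ is uniformly distributed in $\T$. Put $\psi=(2|m|^D)^{-1-3/D}$. Let $X(t)$ count the products $k=MQ$ as above with $\nz{kt}\le\psi$. By Chebyshev's estimate for primes, $\mathbb EX\gtrsim_D|m|^{d+2}/\log^2|m|$.

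Two such products $k,l$ differ by a factor at most $4$. Expanding the indicator of $[-\psi,\psi]$ in Fourier series, the covariance of the two events is at most
$$
C\sum_{n\ge1}\min\Big(\psi,\frac{\gcd(k,l)}{nk}\Big)^2\le C\psi\,\frac{\gcd(k,l)}{k}.
$$
For fixed $k=MQ$, the gcd is $1$, $M$, $Q$ or $k$, and each of the four cases contributes $O(1)$ to $\sum_l\gcd(k,l)/k$. Hence $\operatorname{Var}X\le C\,\mathbb EX$, and the probability that $X=0$ is at most $C/\mathbb EX$. This is summable over $m\in\Z^d$. By the Borel--Cantelli lemma we get $M,Q,P$ satisfying the inequality for all large $m$.

If $Q$ divided $P$, then $\nz{M(L^Tm)\cdot\alpha}\le|m|^{-2D}$, while $|ML^Tm|\le C|m|^{d+6}$. For large $m$ this contradicts the bound $\nz{k\cdot\alpha}\ge c|k|^{-d-1}$, which holds for almost every $\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
Let $\alpha$ be as in Lemma \ref{arith}. Fix $r$ and a large $D$, to be specified, and put $\theta=1/D$. Since \eqref{D} fails, there is a sequence of resonances $m\to\infty$ along which $\nz{m\cdot\beta}$ decays faster than every power of $|m|$. Take $m$ far along this sequence, and take $M,Q$ from Lemma \ref{arith}.

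Fix two independent vectors of $\Lambda_\beta$, and let $m_0$ be one of them that is not parallel to $L^Tm$. By Dirichlet's theorem there is $1\le M'\le Q^{2\theta}+1$ with $\nz{QM'm_0\cdot\alpha}\le Q^{-2\theta}$. Put
$$
m_1=ML^Tm,\qquad m_2=M'm_0,\qquad m_3=Mm .
$$
These vectors are independent and have norm at most $C|m|^{d+6}$. The map
$$
\pi(z)=(m_1\cdot z+m_3\cdot\alpha,\ m_2\cdot z,\ m_3\cdot z)
$$
sends $\lambda$ to the Haar measure of $\T^3$. It semiconjugates $a$ to the map induced by $\hat a$, where $\alpha_i=m_i\cdot\alpha$. These numbers satisfy \eqref{approx}. Let $f$ and $Y$ be given by Proposition \ref{main}.

Let $\pi_0$ be the linear part of $\pi$. By Cramer's rule there are $e_1,e_2\in\R^d$ with $\pi_0e_1=(1,0,0)$, $\pi_0e_2=(0,1,0)$ and $|e_i|\le|m|^K$, where $K=K(d)$. Define
$$
\iota(x,w,y,v)=xe_1+we_2+yLe_1+vLe_2 .
$$
Then $A\iota=\iota\hat A$, and $\pi_0\iota$ is the projection on the first three coordinates. Set
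$$
F(z)=a\big(z+\iota f(\pi z)\big),\qquad \widetilde Y(z)=\iota Y(\pi z).
$$
The map $z\mapsto z+\iota f(\pi z)$ covers a volume preserving map of $\T^3$ and acts by translations between the fibres of $\pi$. So $F$ preserves $\lambda$. Likewise $\widetilde Y$ is divergence free. The invariance of $Y$ reads $Y\circ\hat F=\hat A(Y+Df\,Y)$. Applying $\iota$, we find that $\widetilde Y$ is $F$-invariant. We have $\int(F-a)=0$ and
$$
\|F-a\|_r\le C|m|^{K+(d+6)r}Q^{-1/2}.
$$
We choose $D>2K+2(d+6)r$, so that this tends to zero as $m\to\infty$.

Let $\eta\equiv m_3\cdot\beta \bmod 1$, with $|\eta|=\nz{m_3\cdot\beta}$, and put $\beta_0=\beta-\eta\int\widetilde Y$. By (iii), $L\beta_0=0$ and $\pi_0\beta_0\in\Z^3$. So the translation by $\beta_0$ commutes with $F$ and preserves $\widetilde Y$. Hence
$$
G=\exp(\eta\widetilde Y)+\beta_0
$$
commutes with $F$ and preserves $\lambda$. Its mean displacement is $\beta$. The norm $\|\widetilde Y\|_{r+1}$ is bounded by a fixed power of $|m|$, while $\eta$ decays faster than every power. So $\|G-b\|_r\to0$.

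The support of $\widetilde Y$ is a proper closed set with non-empty interior, and it is invariant under $F$ and $G$. This proves Theorem \ref{C}, assuming Proposition \ref{main}. \qed

\section{Estimates of sums along a periodic orbit}\label{s3}

\subsection{Notations}
In \S\ref{s3} and \S\ref{s4} we are in the setting of Proposition \ref{main}, and
$$
\mu=Q^{-\theta}.
$$
The notation $g=O(t)$ means that, for every $n$, we have $\|g\|_n\le C_{n,\theta}\,t$ once $Q$ is large in terms of $n$ and $\theta$. Only finitely many $n$ will be used.

Let $o_j=(x_j,w_j,y_j,v_j)$ be the orbit of the origin under the map $\hat a$ with $\alpha_i$ replaced by $P_i/Q$. Thus
$$
x_j=\frac{jP_1}Q,\qquad w_j=\frac{jP_2}Q,\qquad y_j=\frac{P_1}{Q}\,\frac{j(j-1)}2 .
$$
Since $Q$ is odd, $o_Q\in\Z^3\times\R$.

\subsection{The field to be produced}
\begin{lemma}\label{field}
There are real trigonometric polynomials $V(y)$ and $W(w,y)$, with zero averages in $y$, such that the divergence free field
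$$
\dot\xi=W(w,y),\qquad \dot w=V(y),\qquad \dot y=\xi
$$
on $\R^2\times\T$ has a closed orbit with the following properties. It is a graph over $y\in\T$, it lies in $\{|\xi-1|<\frac12,\ |w|<\frac12\}$, and its Floquet multipliers have modulus one and are not roots of unity.
\end{lemma}

\begin{proof}
Let $g(y)=c\sin2\pi y$, where $2\pi c=2.40\ldots$ is the first zero of the Bessel function $J_0$. Then $c<\frac12$ and $\int e(g)\,dy=0$. So
$$
V=g',\qquad W=\frac{\kappa}{2\pi}\sin2\pi(w-g(y))
$$
have zero averages in $y$. The curve $\{\xi=1,\ w=g(y)\}$ is a closed orbit.

Put $\zeta=\xi-1$ and $u=w-g(y)$. The linearized equations, with $y$ as time, are $u'=-g'\zeta$ and $\zeta'=\kappa u$. In the variables $\hat u=u+g\zeta$ and $\zeta$ they become
$$
\hat u'=\kappa g(\hat u-g\zeta),\qquad \zeta'=\kappa(\hat u-g\zeta).
$$
The monodromy $\mathcal M\in\mathrm{SL}(2,\R)$ is therefore
$$
\mathcal M=\Id+\kappa\begin{pmatrix}0&-c^2/2\\1&0\end{pmatrix}+O(\kappa^2),
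$$
and $\operatorname{tr}\mathcal M=2-\det(\mathcal M-\Id)=2-\kappa^2c^2/2+O(\kappa^3)$. Choose a compact interval of small $\kappa>0$ on which the trace lies in $(-2,2)$ and is not constant. If $W$ is replaced by a long partial sum of its Fourier series, the closed orbit persists and the trace keeps these two properties. By continuity, some $\kappa$ gives multipliers that are not roots of unity.
\end{proof}

We fix $V$ and $W$, and define on $\R^4$ the field $Z=(W,V,\xi,w)$.

\subsection{Gauss sums}
Let $\mathcal F$ be the finite set of frequencies $(k,l)$ of $V$ and $W$ in the variables $(w,y)$. All of them have $l\neq0$. For an interval of integers $I$, put
$$
S_{kl}(I)=\sum_{j\in I}e(kw_j+ly_j),\qquad
e_I=\frac{|I|}Q+\frac1{\sqrt Q}\sum_{(k,l)\in\mathcal F}|S_{kl}(I)| .
$$
For large $Q$ the phase is a polynomial of degree exactly two modulo $Q$. So the complete sum $g_{kl}=S_{kl}([0,Q))$ has modulus $\sqrt Q$. Completion of sums gives
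\begin{equation}\label{incomplete}
e_I\le C\log Q\qquad\text{for all }I\subset[0,Q).
\end{equation}

\begin{lemma}\label{tree}
There is a binary tree $\mathcal I$ of intervals, of depth at most $C\log Q$, with root $[0,Q)$ and with the singletons as leaves, such that
$$
\sum_{I\in\mathcal I}e_I^2\le C\log^3Q .
$$
\end{lemma}

\begin{proof}
Let $\ell\le Q$. The difference of the phases at $t+i$ and $t+i'$ is linear in $t$, with slope $lP_1(i-i')/Q$. By orthogonality,
\begin{equation}\label{meansq}
\sum_{t\bmod Q}|S_{kl}([t,t+\ell))|^2=Q\ell .
\end{equation}
Let $2^{p-1}<Q\le2^p$, and choose $t_0$ uniformly in $\{0,\dots,2^p-1\}$. Level $i$ of $\mathcal I$, for $0\le i\le p+1$, consists of the non-empty traces on $[0,Q)$ of the intervals $[2^in,2^i(n+1))-t_0$.

A given interval of length $2^i$ occurs with probability $2^{-i}$. By \eqref{meansq}, the untruncated intervals of each level contribute $O(1)$ to the expectation of $\sum e_I^2$. Each level has at most two truncated intervals, and by \eqref{incomplete} they contribute $O(\log^2Q)$. So some $t_0$ works.
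\end{proof}

\subsection{The return map}
Let $V_Q$ and $W_Q$ be obtained from $V$ and $W$ by multiplying the coefficient of frequency $(k,l)$ by $\sqrt Q/g_{kl}$. These functions are real and $O(1)$. Let $T$ be the shear
$$
w\mapsto w+\mu Q^{-1/2}V_Q(y)
$$
followed by the shear
$$
x\mapsto x+\mu^2Q^{-3/2}W_Q(w,y).
$$
It is admissible, has zero mean displacement, and $T-\Id=O(Q^{-1/2})$. Put $F_0=\hat a\circ T$.

We follow $F_0$ along the orbit $o_j$ in rescaled coordinates. Let
$$
\Theta(\xi,w,y,v)=(\mu\xi/Q,\ w,\ y,\ Qv/\mu),\qquad
\varphi_j(u)=\Theta^{-1}\big(F_0(o_j+\Theta u)-o_{j+1}\big).
$$
For an interval $I$, let $\varphi_I$ be the composition of the $\varphi_j$, $j\in I$, in increasing order of $j$. The \emph{return map} is $R=\varphi_{[0,Q)}$. All these maps preserve $d\xi\,dw\,dy$ and commute with translations in $v$.

\begin{lemma}\label{return}
On $\{|\xi|,|w|\le3\}$ we have $R=\Id+\mu Z+O(\mu^2\log^3Q)$. Moreover $\varphi_{[0,j)}=\Id+O(\mu\log^2Q)$, uniformly in $j\le Q$.
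\end{lemma}

\begin{proof}
By \eqref{approx}, the errors $\alpha_i-P_i/Q$ move $\xi$ and $w$ by at most $\mu^2/Q$ at each step. Hence, for bounded $\xi$ and $w$, we have $\varphi_j=\Id+X_j+O(\mu^2/Q)$, where
$$
X_j=\Big(\frac{\mu}{\sqrt Q}W_Q(w_j+w,y_j+y),\ \frac{\mu}{\sqrt Q}V_Q(y_j+y),\ \frac{\mu\xi}Q,\ \frac{\mu w}Q\Big).
$$
Put $X_I=\sum_{j\in I}X_j$. Then $X_I=O(\mu e_I)$. By the choice of $V_Q$ and $W_Q$, we have $X_{[0,Q)}=\mu Z$.

Multiply $\varphi_j-\Id$ and $X_j$ by a fixed cut-off function of $(\xi,w)$ that equals one on $\{|\xi|,|w|\le4\}$. We prove the estimates globally for the modified maps. They show that all displacements are $o(1)$, so the modification has no effect on $\{|\xi|,|w|\le3\}$.

Let $\rho_I=\varphi_I-\Id-X_I$. If $I\in\mathcal I$ has the children $I'<I''$, then
$$
\rho_I=\rho_{I'}+\rho_{I''}\circ\varphi_{I'}+(X_{I''}\circ\varphi_{I'}-X_{I''}).
$$
Fix $n\ge1$ and put $\delta=\|\varphi_{I'}-\Id\|_n\le C\mu e_{I'}+\|\rho_{I'}\|_n$. If $\delta\le1$, the second term has $C^n$ norm at most $(1+C\delta)\|\rho_{I''}\|_n$. The third has norm at most $C\|X_{I''}\|_{n+1}\delta$. So, as long as $\|\rho_{I'}\|_n\le\mu$, \eqref{incomplete} gives
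$$
\|\rho_I\|_n\le(1+C\mu\log Q)\big(\|\rho_{I'}\|_n+\|\rho_{I''}\|_n\big)+C\mu^2(e_{I'}^2+e_{I''}^2).
$$
The product of the factors $1+C\mu\log Q$ over all levels is at most $2$, and the leaves contribute $O(\mu^2)$ in total. By induction on the level and Lemma \ref{tree},
$$
\|\rho_I\|_n\le C\mu^2\log^3Q\le\mu\qquad\text{for all }I\in\mathcal I .
$$
The root gives the first claim. The second follows because $[0,j)$ is a union of $O(\log Q)$ members of $\mathcal I$.
\end{proof}

\section{Construction of the invariant field. Proof of Proposition \ref{main}}\label{s4}

We now modify $F_0$ so that its return map becomes, on a thin tube, the time-$\mu$ map of a flow with a first integral. The modification has high frequency, so it must be smaller than a large power of $1/Q$. We fix a large integer $n$, to be chosen in terms of $r$ and $\theta$. All fields below are independent of $v$, and divergence refers to $(\xi,w,y)$.

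\subsection{Approximation by a flow}
\begin{lemma}\label{flow}
On $\{|\xi|,|w|\le2\}$ there is a divergence free field $Z_n=Z+O(\mu^{1/2})$ such that $\exp(-\mu Z_n)\circ R=\Id+O(\mu^n)$.
\end{lemma}

\begin{proof}
We construct $Z_k$ inductively, on slightly decreasing domains, so that
$$
\exp(-\mu Z_k)\circ R=\Id+\epsilon_k,\qquad \epsilon_k=O(\mu^{k+3/2}).
$$
By Lemma \ref{return} we can take $Z_0=Z$. Since $\Id+\epsilon_k$ preserves volume, $\operatorname{div}\epsilon_k=O(\mu^{2k+3})$. Subtract $\int_0^\xi\operatorname{div}\epsilon_k$ from the first component of $\epsilon_k$. This gives a divergence free field $\epsilon_k'=\epsilon_k+O(\mu^{2k+3})$. Set $Z_{k+1}=Z_k+\epsilon'_k/\mu$. Then
$$
\exp(\mu Z_{k+1})=\exp(\mu Z_k)+\epsilon_k'+O(\mu^{k+5/2}),
$$
so $\epsilon_{k+1}=O(\mu^{k+5/2})$.
\end{proof}

\subsection{A first integral}
For large $Q$, the field induced by $Z_n$ on $\R^2\times\T$ has a closed orbit $\{\xi=\xi_*(y),\,w=w_*(y)\}$ near that of Lemma \ref{field}. Its multipliers have modulus one and are not roots of unity of order at most $n+1$.

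The closed form $i_{Z_n}(d\xi\wedge dw\wedge dy)$ is non-degenerate on the surfaces $y=\mathrm{const}$ near this orbit. We apply Darboux's theorem with parameter $y$, and then the Birkhoff normal form for time-periodic Hamiltonians \cite[Appendix 7]{Ar}. We get coordinates $(p,q,y)$ around the orbit in which the form is
$$
dp\wedge dq-dH\wedge dy,\qquad H=h(p^2+q^2)+O\big(|(p,q)|^{n+1}\big).
$$
The size of the neighborhood and the bounds on the coordinates are independent of $Q$.

Let $Z'$ be the field obtained by replacing $H$ with $h(p^2+q^2)$ and keeping the $v$-component of $Z_n$. It is divergence free, it has the first integral $J=p^2+q^2$, and $Z'-Z_n$ vanishes to order $n$ on the closed orbit. Let
$$
\mathcal U_t=\{|\xi-\xi_*(y)|\le t,\ |w-w_*(y)|\le t\}.
$$
By Lemma \ref{flow}, the volume preserving map $E=R^{-1}\circ\exp(\mu Z')$ satisfies
\begin{equation}\label{E}
\|E-\Id\|_{k}\le C_{k,n}\,\mu^{n-k}\quad\text{on }\mathcal U_{3\mu},\qquad k\le n.
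\end{equation}

\begin{lemma}\label{cut}
Given $k$, there is $C_k$, independent of $n$, with the following property for large $n$. There is a volume preserving diffeomorphism $\widetilde E$ that commutes with translations in $v$, is supported in $\mathcal U_{2\mu}$, equals $E$ on $\mathcal U_\mu$, and satisfies $\|\widetilde E-\Id\|_k\le C_{k,n}\,\mu^{n-C_k}$.
\end{lemma}

\begin{proof}
Use the coordinates $(\xi-\xi_*(y))/\mu$, $(w-w_*(y))/\mu$, $y$, and call them again $\xi,w,y$. They have constant Jacobian, and they change the $C^k$ norms by a power of $\mu$ that depends only on $k$. Now $E=\Id+\epsilon$ is defined on $[-3,3]^2\times\T$.

Let $\mathcal J_t$ be the Jacobian of $\Id+t\epsilon$, and let $K_t$ be the map that replaces $\xi$ by $\int_0^\xi\mathcal J_t$. Then $(\Id+t\epsilon)\circ K_t^{-1}$ is a volume preserving isotopy from $\Id$ to $E$. Its generator is small and divergence free. Since a solid torus has no second cohomology, the generator is the curl of a small potential. Multiply this potential and the $v$-component by a cut-off function that is supported in $(-2,2)^2$ and equals one on $[-\frac32,\frac32]^2$, and integrate. Only a fixed number of derivatives is lost, so \eqref{E} gives the estimate.
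\end{proof}

\subsection{End of the proof}
The tube $\Theta\,\mathcal U_{2\mu}$ embeds in $\T^3$, so $\Theta\widetilde E\Theta^{-1}$ extends to an admissible map. Taking $n$ large, we may assume that this map is $Q^{-r-4}$-close to the identity in $C^{r+2}$.

Its mean displacement in $x$ and $w$ is zero, because it preserves volume and $x,w$ are single valued on its support. We cancel its mean displacement in $y$ and $v$ by a shear $\Sigma$, which translates $(y,v)$ by a bump function of $x$ supported in $[\frac1{4Q},\frac3{4Q}]+\Z$. We have $\|\Sigma-\Id\|_r\le CQ^{-1}$. Define
$$
\Id+f=T\circ\Theta\widetilde E\Theta^{-1}\circ\Sigma,\qquad \hat F=\hat a\circ(\Id+f).
$$
Then (i) holds.

By Lemma \ref{return}, for $j\le Q$ the $j$-th image of $\Theta\,\mathcal U_{2\mu}$ under $F_0$ lies in $\{|x-x_j|\le C\mu/Q\}$. The $x_j$, $0\le j<Q$, are distinct multiples of $1/Q$ modulo one. So the intermediate images avoid the supports of both corrections. On $\Theta\,\mathcal U_\mu$ we therefore have
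\begin{equation}\label{iter}
\hat F^j=o_j+\Theta\,\varphi_{[0,j)}\widetilde E\,\Theta^{-1}\quad(1\le j\le Q),\qquad
\hat F^Q=o_Q+\Theta\exp(\mu Z')\,\Theta^{-1}.
\end{equation}

Let $\chi\ge0$ be a fixed bump function with $\chi(0)=1$, with support so small that $\chi(J/\mu^2)$ is supported in the interior of $\mathcal U_\mu$. The field $\chi(J/\mu^2)Z'$ is divergence free and commutes with $Z'$. Let $Y_0$ be the periodic extension of its image under $\Theta$. By \eqref{iter}, and since $o_Q\in\Z^3\times\R$, the admissible field $Y_0$ is invariant under $\hat F^Q$. So
$$
Y_1=\sum_{j=0}^{Q-1}\hat F^j_*Y_0
$$
is invariant under $\hat F$. By \eqref{iter} and Lemma \ref{return}, $\|Y_1\|_{r+1}\le Q^C$. The support of $Y_1$ misses $\{x=1/(2Q)\}$.

The $x$- and $w$-components of $\int Y_0$ vanish, because $Y_0$ is divergence free and $x,w$ are single valued on its support. The $y$-component is at least $c\mu^3/Q$, because the $y$-component of $Z'$ exceeds $1/4$ on the tube. For every admissible field $X$ we have $\int Df\,X=0$, and hence $\int\hat F_*X=\hat A\int X$. Since $\hat A$ fixes $\int Y_0$, we get $\int Y_1=Q\int Y_0$. Dividing $Y_1$ by the $y$-component of its mean gives $Y$. This completes the proof of Proposition \ref{main}, and so of Theorems \ref{A} and \ref{C}. \qed

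\section{Proof of Theorem \ref{B}}\label{s5}

Let $F=a+f$ and $G=b+g$ be commuting area preserving diffeomorphisms of $\T^2$ with $\int f=\int g=0$. We use the same letters for their lifts. The commutator of the lifts is an integer translation with zero mean displacement, so the lifts commute. We write $X_u=(-\partial_yu,\partial_xu)$ for the Hamiltonian field of $u$. We recall that, for an area preserving map, the mean displacement in $x$ equals the flux through the $y$-circle.

A line field has \emph{slope} $s$ if it is spanned by $s\,\partial_x+\partial_y$. The theorem follows from three propositions.

\begin{proposition}\label{noper}
If $\alpha$ and $\beta$ are irrational, then $F$ has no periodic points.
\end{proposition}

\begin{proposition}\label{green}
Let $\alpha$ be irrational and $\eta>0$. If $\|f\|_1$ is small enough and $F$ has no periodic points, then $F$ preserves a Borel line field of slope $|s|\le\eta$.
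\end{proposition}

\begin{proposition}[Iterative step]\label{step}
Let $\alpha$ be Diophantine. There are $D\ge2$ and $\eta_0>0$ with the following property. Let $F=a\circ(\Id+\phi)$ be area preserving, with $\int\phi=0$, and suppose that $F$ preserves a Borel line field of slope $|s|\le\eta_0$. Let $\eps=\|\phi\|_2$ and $N\ge2$, with $N^D\eps\le\eta_0$. Then there is a Hamiltonian diffeomorphism $\Psi$ such that $\Psi F\Psi^{-1}=a\circ(\Id+\phi_+)$, $\int\phi_+=0$, and
\begin{align}
\|\Psi^{\pm1}-\Id\|_r+\|\phi_+\|_r&\le C_rN^D\|\phi\|_r &&(r\ge2),\label{high}\\
\|\phi_+\|_2&\le C_r\big(N^D\eps^{6/5}+N^{D-r}\|\phi\|_r\big)&&(r\ge D).\label{low}
\end{align}
\end{proposition}

\subsection{Convergence of the iterative scheme}
By Propositions \ref{noper} and \ref{green}, $F$ preserves a line field of slope at most $\eta_0/2$. We iterate Proposition \ref{step} with $N_{k+1}=N_k^{11/10}$, pushing the line field forward at each step. Put $\eps_k=\|\phi_k\|_2$, $\delta_r=\|\phi_0\|_r$ and $E=12D$. Since $N_0\cdots N_{k-1}\le N_k^{10}$, \eqref{high} gives $\|\phi_k\|_r\le C_rN_k^{11D}\delta_r$. Hence
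\begin{equation}\label{rec}
\eps_{k+1}\le C_r\big(N_k^E\eps_k^{6/5}+N_k^{E-r}\delta_r\big).
\end{equation}
Let $r_0=24E$, let $N_0$ be large, and assume $\delta_{r_0}\le N_0^{-20E}$. Then \eqref{rec} gives $\eps_k\le N_k^{-20E}$ by induction. The slope changes by $O(N_k^D\eps_k)$ at step $k$, so it stays below $\eta_0$ and the iteration continues.

Now let $r\ge r_0$ and $t_r=(r-2E)/1.1\ge20E$. The constants below depend on $r$ and on an upper bound for $\delta_r$. If $\eps_k=O(N_k^{-t})$ with $t\ge20E$, then \eqref{rec} improves $t$ to $\min(1.04t,t_r)$. So $\eps_k=O(N_k^{-t_r})$. The numbers $z_k=N_k^{t_r}\eps_k$ then satisfy
$$
z_{k+1}\le CN_k^{-E}z_k+C\delta_r,
$$
whence $\eps_k\le CN_k^{-t_r}\delta_r$. Take $\sigma=6E$. Interpolating between $C^2$ and $C^r$, and using \eqref{high}, we get
$$
\|\Psi_k-\Id\|_{r-\sigma}\le CN_k^{-2E}\delta_r .
$$
So $\Psi_k\circ\dots\circ\Psi_0$ converges in every $C^r$ to an area preserving diffeomorphism $H$, with $HFH^{-1}=a$ and $\|H-\Id\|_{r-\sigma}\le C\delta_r$.

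Finally, $HGH^{-1}=\Id+(\gamma_1,\gamma_2)$ commutes with $a$ and has mean displacement $(0,\beta)$. Thus $\gamma_1\circ a=\gamma_1$ and $\gamma_2\circ a=\gamma_2+\gamma_1$. By ergodicity of $a$, $\gamma_1=0$ and $\gamma_2=\beta$. This proves Theorem \ref{B}, assuming the three propositions. \qed

\subsection{The action spectrum. Proof of Proposition \ref{noper}}
Suppose that $T=F^q-(k,p)$ has a fixed point in $\R^2$, with $q\geq1$. Put $\delta=q\alpha-k\ne0$. Let $\mathcal A$ be a primitive of $T^*(x\,dy)-x\,dy$. Then
$$
\mathcal A(x,y+1)=\mathcal A(x,y)+\delta .
$$
The set $\operatorname{Fix}T$ is invariant under $(0,1)$ and under $G$. It is bounded in $x$, because $T$ moves $y$ by $qx+O(1)$. So $\mathcal S=\mathcal A(\operatorname{Fix}T)$ is closed and invariant under translation by $\delta$.

Write $T(x,y)=(x',y')$. The function $\mathcal A-x(y'-y)$ has differential $(x'-x)\,dy'-(y'-y)\,dx$. So $\mathcal S$ consists of critical values of this function, and it has measure zero by Sard's theorem.

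We claim that $\mathcal S$ is invariant under translation by $\beta\delta$. Since $G$ has mean displacement $(0,\beta)$, it is the time-one map of an isotopy $G_t$ with Hamiltonian $H_t=\beta x+K_t$, where $K_t$ is periodic with zero mean. Let
$$
\mathcal B(z)=\int(x\,dy-H_t\,dt)
$$
be the action along $G_t(z)$. It equals the normalized action of the Hamiltonian isotopy $G_t-(0,t\beta)$. This depends only on the homotopy class of the isotopy \cite{Sc}. The Hamiltonian group of $\T^2$ is simply connected \cite[\S7.2]{Po}, so $\mathcal B$ depends only on $G$.

The isotopy $TG_tT^{-1}$ also ends at $G$. Its Hamiltonian $H_t\circ T^{-1}$ is $\beta x-\beta\delta$ plus a periodic function with zero mean. So its action is $\mathcal B+\beta\delta$. On the other hand, if $Tz=z$, its trajectory from $z$ is the image under $T$ of $G_t(z)$, and so has action $\mathcal B(z)+\mathcal A(Gz)-\mathcal A(z)$. Hence $\mathcal A(Gz)=\mathcal A(z)+\beta\delta$, which proves the claim.

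A closed null set cannot be non-empty and invariant under the dense group $\delta(\Z+\beta\Z)$. \qed

\subsection{Absence of conjugate points. Proof of Proposition \ref{green}}
The map $F$ is a twist map. It has a generating function $S(y,y')$, with $x=-\partial_1S$ and $x'=\partial_2S$. The second derivatives of $S$ are bounded, $\partial_1\partial_2S<0$, and $S(y+1,y'+1)=S(y,y')+\alpha$.

Let $\mathcal N\subset\T^2$ be the set of points whose forward orbit segments all minimize the action $\sum S(y_j,y_{j+1})$ with fixed endpoints. This does not depend on the lift. The set $\mathcal N$ is closed, and $F(\mathcal N)\subset\mathcal N$. We show that $\mathcal N=\T^2$.

\smallskip\noindent\emph{Step 1: $\mathcal N$ contains a graph over $y$.}
Let $q\ge2$ and $\delta=q\alpha-k\in(0,1)$. Let $P(y)+ky$ be the minimal action of chains of length $q$ from $y$ to $y$. Then $P(y+1)=P(y)+\delta$. Let $x_0$ and $x_q$ be the initial and final values of $x$ along a minimizing chain. Moving only the two endpoints gives
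\begin{equation}\label{semi}
P(y+t)\le P(y)+(x_q-x_0-k)\,t+Ct^2,
\end{equation}
with $C$ independent of $q$. At a local minimum of $P$ we would have $x_q=x_0+k$, which gives a periodic point. So $P$ has no local minimum. As $P(y)\to+\infty$ when $y\to+\infty$, it is non-decreasing. Letting $t\to0^+$ and taking $t=-\sqrt\delta$ in \eqref{semi}, we obtain
$$
0\le x_q-x_0-k\le C\sqrt\delta .
$$
By Aubry's lemma \cite{Ba}, minimizing chains based at $y$ and at $y+t$, $t>0$, do not cross. The twist condition then gives $x_0(y+t)\ge x_0(y)-Ct$ and $x_q(y+t)\le x_q(y)+Ct$. Hence
$$
|x_0(y+t)-x_0(y)|\le C(t+\sqrt\delta).
$$
Choose the chains so that $x_0(y)$ is $1$-periodic, and let $q\to\infty$ with $\delta\to0$. A subsequence of the functions $x_0$ converges, modulo integers, to a Lipschitz periodic function. Its graph lies in $\mathcal N$.

\smallskip\noindent\emph{Step 2: $\mathcal N=\T^2$.}
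Otherwise the increasing union $U=\bigcup_{j\ge0}F^j(\T^2\setminus\mathcal N)$ is a non-empty open invariant set. Every loop in $U$ has a preimage that misses the graph of Step 1, so it does not wind in the $x$-direction. Since $F$ preserves area, a component $\Omega$ of $U$ satisfies $F^j\Omega=\Omega$ for some $j\ge1$.

Suppose that all loops in $\Omega$ are contractible in $\T^2$. Then $\Omega$ lifts to a set of finite area in $\R^2$, invariant under some lift of $F^j$. This lift has a recurrent point, and so a fixed point by Brouwer's theorem \cite{Fr}. This is excluded.

So $\Omega$ contains a simple closed curve $c$ homotopic to the $y$-circle. Lift $c$ and $\Omega$ to the cylinder $\R\times\T$. The lift of $\Omega$ is disjoint from its translates, so it lies between $c-(1,0)$ and $c+(1,0)$. It is invariant under $F^j-(k,0)$ for some $k$. But the signed area between $c$ and its $i$-th image under this map is $i(j\alpha-k)$, which is unbounded. This is a contradiction.

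\smallskip\noindent\emph{Step 3: the line field.}
All orbit segments are minimizing, so $F$ has no conjugate points. Let $s_j(z)$ be the slope of $DF^j(F^{-j}z)\,\partial_x$, for $j\ne0$. By the classical construction of the Green bundles \cite{BM}, we have $s_{-j}<s_{-j-1}<s_{j+1}<s_j$ for $j\ge1$, and $s=\lim_{j\to+\infty}s_j$ is the slope of an invariant line field. For the map $a$ we have $s_j=1/j$. Fix $j>2/\eta$. If $\|f\|_1$ is small, then $|s_{\pm j}|\le\eta$, and so $|s|\le\eta$. \qed

\subsection{Solution of the linearized problem. Proof of Proposition \ref{step}}
Write $\phi=(\phi_1,\phi_2)$. Let $X_u$, with $\int u=0$, be the divergence free part of $\phi$. Since $\operatorname{div}\phi=-\det D\phi$, we have
$$
\|\phi-X_u\|_0\le C\eps^2,\qquad |\hat u(k)|\le C_r|k|^{-r-1}\|\phi\|_r .
$$

\smallskip\noindent\emph{The Riccati equation.}
The map $\Id+\phi$ sends the slope $s$ to $\bar s=s+\partial_y\phi_1+O(\eps|s|+\eps^2)$, and $a$ sends $\bar s$ to $\bar s/(1+\bar s)$. Hence
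\begin{equation}\label{ric}
s\circ F-s=\partial_y\phi_1-\rho,\qquad \rho=\frac{\bar s^2}{1+\bar s}+O(\eps|s|+\eps^2).
\end{equation}
For small $\eta_0$ we have $s^2/4-C\eps^2\le\rho\le C(s^2+\eps^2)$. Integrating \eqref{ric} gives $\int\rho=0$. So
\begin{equation}\label{hopf}
\|s\|_{L^2}\le C\eps,\qquad \|\rho\|_{L^1}\le C\eps^2 .
\end{equation}

\smallskip\noindent\emph{The obstructions.}
On each dual orbit with $k_2\neq0$ choose a point $k=(k_1,k_2)$ with $|k_1|\le|k_2|/2$, symmetrically under $k\mapsto-k$. Let $\psi_0=e(k_1x+k_2y)$ and $\psi_j=\psi_0\circ a^j$. These functions are orthonormal, and the frequency of $\psi_j$ has size comparable to $(1+|j|)|k_2|$. Put
$$
u_j=\langle u,\psi_j\rangle,\qquad \mathcal D_k=\sum_{j\in\Z}u_j .
$$
We have $\psi_j\circ F^{-1}=\psi_{j-1}+O(\eps\|\psi_j\|_1)$. Pairing \eqref{ric} with $\psi_j$ and using \eqref{hopf}, we get
$$
4\pi^2k_2^2\,u_j=\langle s,\psi_{j-1}\rangle-\langle s,\psi_j\rangle+O\big(\eps^2(1+|j|)|k_2|\big).
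$$
Let $n=\lceil\eps^{-2/5}\rceil$. By Bessel's inequality and \eqref{hopf}, there are $J,J'\in[n,2n]$ such that $|\langle s,\psi_{-J-1}\rangle|$ and $|\langle s,\psi_{J'}\rangle|$ are at most $C\eps n^{-1/2}$. Sum over $-J\le j\le J'$, and use $|u_j|\le C\eps|j|^{-3}$ for the remaining terms. This gives
\begin{equation}\label{obst}
|\mathcal D_k|\le C\big(\eps n^{-1/2}+\eps^2n^2+\eps n^{-2}\big)\le C\eps^{6/5}.
\end{equation}

\smallskip\noindent\emph{The conjugacy.}
On each of these orbits, let the coefficient of $\psi_j$ in $h$ be $\sum_{i\le j}u_i$ if $j<0$, and $-\sum_{i>j}u_i$ if $j\ge0$. For $k_1\neq0$ put $\hat h(k_1,0)=\hat u(k_1,0)/(1-e(k_1\alpha))$. Then $h$ is real and
$$
u+h\circ a-h=\sum_k\mathcal D_k\,e(k_1x+k_2y).
$$
If $\tau$ is a Diophantine exponent of $\alpha$, then $|\hat h(k)|\le C_r|k|^{\tau-r}\|\phi\|_r$ at all frequencies. Also $|\mathcal D_k|\le C_r|k|^{-r}\|\phi\|_r$. Let $h_N$ be the truncation of $h$ to $|k|\le N$, and put $u_+=u+h_N\circ a-h_N$. We use \eqref{obst} for $|k|\le N$ and the last bound for $|k|>N$. With $D_1=\tau+4$ we obtain
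$$
\|h_N\|_{r+1}\le C_rN^{D_1}\|\phi\|_r\quad(r\ge1),
$$
$$
\|u_+\|_1\le C_r\big(N^{D_1}\eps^{6/5}+N^{D_1-r}\|\phi\|_r\big)\quad(r\ge D_1).
$$

Let $\Psi$ be the time-one map of $X_{h_N}$. Then $a^{-1}\Psi a$ is the time-one map of $X_{h_N\circ a}$, and
$$
\Id+\phi_+=(a^{-1}\Psi a)\circ(\Id+\phi)\circ\Psi^{-1}.
$$
Mean displacements add, so $\int\phi_+=0$. The standard tame estimates for flows and compositions give \eqref{high} with $D_1$ in place of $D$. They also give
$$
\|\phi_+-X_{u_+}\|_0\le CN^{2D_1}\eps^2 .
$$
Together with the interpolation inequality $\|\phi_+\|_2\le C_r(N^2\|\phi_+\|_0+N^{2-r}\|\phi_+\|_r)$, this gives \eqref{low} for any integer $D\ge2D_1+2$. \qed

\begin{thebibliography}{AABZ}
\bibitem[ATG]{ATG} S. Addas-Zanata, F. A. Tal, B. A. Garcia, Dynamics of homeomorphisms of the torus homotopic to Dehn twists, Ergodic Theory Dynam. Systems 34 (2014).
\bibitem[AK]{AK} D. Anosov, A. Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, Trans. Moscow Math. Soc. 23 (1970).
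\bibitem[AABZ]{AABZ} M. Arcostanzo, M.-C. Arnaud, P. Bolle, M. Zavidovique, Tonelli Hamiltonians without conjugate points and $C^0$ integrability, Math. Z. 280 (2015).
\bibitem[Ar]{Ar} V. I. Arnold, Mathematical Methods of Classical Mechanics, 2nd ed., Springer, 1989.
\bibitem[Ba]{Ba} V. Bangert, Mather sets for twist maps and geodesics on tori, Dynamics Reported 1 (1988).
\bibitem[BM]{BM} M. Bialy, R. S. MacKay, Symplectic twist maps without conjugate points, Israel J. Math. 141 (2004).
\bibitem[CS]{CS} J. Cheng, Y. Sun, A necessary and sufficient condition for a twist map being integrable, Sci. China Ser. A 39 (1996).
\bibitem[CK]{CK} H. Corr\^ea, A. Kocsard, Bounded vertical deviations and irrational circle factors in Dehn twist classes, arXiv:2609.11627.
\bibitem[DFS]{DFS} D. Damjanovi\'c, B. Fayad, M. Saprykina, KAM-rigidity for parabolic affine abelian actions, arXiv:2303.04367.
\bibitem[DK]{DK} D. Damjanovi\'c, A. Katok, Local rigidity of partially hyperbolic actions I. KAM method and $\Z^k$ actions on the torus, Ann. of Math. 172 (2010).
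\bibitem[DT]{DT} D. Damjanovi\'c, J. Tanis, Transversal local rigidity of discrete abelian actions on Heisenberg nilmanifolds, arXiv:2003.00338.
\bibitem[Fi]{Fi} D. Fisher, First cohomology and local rigidity of group actions, arXiv:math/0505520.
\bibitem[Fr]{Fr} J. Franks, A new proof of the Brouwer plane translation theorem, Ergodic Theory Dynam. Systems 12 (1992).
\bibitem[Gu]{Gu} M. Gubinelli, Controlling rough paths, J. Funct. Anal. 216 (2004).
\bibitem[Ha]{Ha} F. Hahn, On affine transformations of compact abelian groups, Amer. J. Math. 85 (1963).
\bibitem[Ho]{Ho} E. Hopf, Closed surfaces without conjugate points, Proc. Nat. Acad. Sci. USA 34 (1948).
\bibitem[KR]{KR} A. Katok, with E. A. Robinson, Cocycles, cohomology and combinatorial constructions in ergodic theory, Proc. Sympos. Pure Math. 69 (2001).
\bibitem[Kr]{Kr} R. Krikorian, Global density of reducible quasi-periodic cocycles on $\T^1\times\mathrm{SU}(2)$, Ann. of Math. 154 (2001).
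\bibitem[Mo]{Mo} J. Moser, On commuting circle mappings and simultaneous Diophantine approximations, Math. Z. 205 (1990).
\bibitem[Po]{Po} L. Polterovich, The Geometry of the Group of Symplectic Diffeomorphisms, Birkh\"auser, 2001.
\bibitem[Sc]{Sc} M. Schwarz, On the action spectrum for closed symplectically aspherical manifolds, Pacific J. Math. 193 (2000).
\bibitem[Wa]{Wa} Z. J. Wang, Local rigidity of parabolic algebraic actions, arXiv:1908.10496.
\bibitem[We]{We} A. Weil, Remarks on the cohomology of groups, Ann. of Math. 80 (1964).
\end{thebibliography}
\end{document}
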